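\documentclass[11pt,a4paper]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{mathtools,amsthm,amssymb,enumerate}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\hle}{\leq_{\mathcal{G}}}
\newcommand{\ale}{\lesssim_{\mathcal{G}}}

\title{A short proof of the universality of\\ asymptotic graph homomorphism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Shannon capacity of a graph describes how independent sets grow under strong
powers. Comparing the powers of two arbitrary graphs leads to a preorder called
asymptotic cohomomorphism. Luchnikov, Wittebol and Zuiddam (2025) showed that it
contains every countable preorder. Their proof uses Vrana's convexity theorem for
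the asymptotic spectrum of graphs, a computation of the projective rank on fraction
graphs, and a universal order of Hubička and Nešetřil.

We give a short proof that uses none of these three results. The only facts we
quote are standard ones from Lovász's 1979 paper on the theta function.

We keep the strategy of turning binary words into lines and lines into graphs. The
coefficients of the lines are now realised by products of Kneser graphs, and the
variable by the pentagon. Unwanted relations are excluded by a one-parameter family
of graph parameters given by a single formula. The embedding is explicit.
\end{abstract}

\section{Introduction}

This paper concerns asymptotic cohomomorphism, a preorder that compares large strong
powers of graphs and that arose from the study of Shannon capacity. The ordinary
homomorphism order is \emph{universal}, meaning that it contains every countable
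preorder, by work of Hedrlín~\cite{Hed69} and Pultr--Trnková~\cite{PT80}. Luchnikov,
Wittebol and Zuiddam~\cite{LWZ25} proved that universality survives the passage to
the asymptotic preorder. Our purpose is to give a simpler proof of their theorem.

Two classical upper bounds on Shannon capacity are the fractional clique covering
number (Shannon~\cite{Sha56}) and the theta function (Lovász~\cite{Lov79}). Both
belong to the asymptotic spectrum of graphs (Zuiddam~\cite{Zui19}), a space of graph
parameters that determines asymptotic cohomomorphism. Vrana~\cite{Vra21} showed by
the method of types that one can interpolate between any two of its points. More
recently, Vrana--Zuiddam~\cite{VZ26} extended this interpolation to other semirings,
and Mghirbi--Douglas~\cite{MD26} obtained a continuum of spectral points from quantum
Rényi divergences.

The proof in~\cite{LWZ25}, the only earlier one we know, represents a line $ax+b$ by
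a graph $(E_a\boxtimes G)\sqcup E_b$, where $E_a$ and $E_b$ are fraction graphs. It
needs two different spectral points that give every $E_a$ the value~$a$. The theta
function does not do so, and this is why the projective rank has to be computed on
all fraction graphs. Vrana's theorem then lets the value $x$ of $G$ range over an
interval.

The plan of our proof (words, lines, graphs, joins) is taken from~\cite{LWZ25}. The
simplifications are the following.
\begin{itemize}
\item We use complements of \emph{categorical products of Kneser graphs} as
coefficients. The theta function has the right value on them, and the
cohomomorphisms we need are coordinate projections. This removes the projective
rank, and $G$ can be the pentagon.
\item We interpolate by an explicit formula and verify the few properties we need
directly. This removes the asymptotic spectrum and its probabilistic refinement.
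\item The lines are given by a formula, and one identity replaces the inductive
perturbation argument. The preorder is encoded in binary words directly, so no
earlier universality theorem is invoked.
\end{itemize}

\section{Cohomomorphisms and universal preorders}

We follow the notation of~\cite{LWZ25}. The class of finite simple graphs is
$\mathcal G$, and all graphs below have at least one vertex. We write $\overline G$
for the complement, $\alpha(G)$ for the independence number, $\omega(G)$ for the
clique number, $E_n$ for the edgeless graph on $n$ vertices, and $C_5$ for the
pentagon. In the \emph{strong product} $G\boxtimes H$, two distinct pairs are adjacent
when they are equal or adjacent in each coordinate. In the \emph{categorical product}
$G\times H$, they are adjacent when they are adjacent in each coordinate. Both
products preserve vertex-transitivity. The \emph{join} $G+H$ is the disjoint union
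$G\sqcup H$ together with all edges between the two parts. A sum $\sum_i G_i$ of
graphs always means a join.

A \emph{cohomomorphism} from $G$ to $H$ is a homomorphism from $\overline G$ to
$\overline H$, and $G\hle H$ means that one exists. Every non-adjacent pair in a join
lies within one summand, so
\begin{equation}\label{eq:join}
\sum\nolimits_i G_i\hle H\quad\Longleftrightarrow\quad G_i\hle H\ \text{ for all } i.
\end{equation}

A preorder is \emph{countably universal} if every countable preorder has a map into
it that both preserves and reflects the relation. For $\hle$ this property goes back
to~\cite{Hed69,PT80}. Later treatments include those of
Hubička--Nešetřil~\cite{HN10} and Fiala--Hubička--Long--Nešetřil~\cite{FHLN17}, and
Long~\cite{Lon26} proved the analogue for quantum homomorphisms.

\section{Result: a short proof of universality}

The \emph{asymptotic cohomomorphism preorder}~\cite{Zui19} is defined by
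\[
G\ale H\quad\Longleftrightarrow\quad
G^{\boxtimes n}\hle H^{\boxtimes(n+o(n))}\ \text{ for all } n,
\]
where $o(n)$ stands for some function $g\colon\mathbb N\to\mathbb N$ with
$g(n)/n\to0$. Clearly $G\hle H$ implies $G\ale H$. We prove the main theorem
of~\cite{LWZ25} in the following form.

\begin{theorem}[Luchnikov--Wittebol--Zuiddam]\label{th:main}
For every countable preorder $(P,\preceq)$ there are graphs $H_n$, $n\in P$, such
that for all $m,n\in P$,
\[
m\preceq n\quad\Longleftrightarrow\quad H_m\hle H_n
\quad\Longleftrightarrow\quad H_m\ale H_n.
\]
In particular, $\ale$ is a countably universal preorder on $\mathcal G$.
\end{theorem}

The proof has three steps.
\begin{enumerate}[(1)]
\item We define graph parameters $f_\lambda$, $0\le\lambda\le1$, that can rule out
asymptotic cohomomorphisms into joins. The value $f_\lambda(C_5)$ runs through
$[\sqrt5,5/2]$.
\item We construct decreasing sequences of graphs on which all the $f_\lambda$ take
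the same prescribed rational values.
\item With these graphs as coefficients, we turn a family of lines close to a
parabola into graphs $G_w$ indexed by binary words. Each $H_n$ is a join of finitely
many~$G_w$.
\end{enumerate}
Section~\ref{sec:theta} lists all the results we quote. The three steps occupy
Sections~\ref{sec:family}, \ref{sec:kneser} and~\ref{sec:proof}, and
Section~\ref{sec:dis} contains closing remarks.

\section{The Lovász theta function}\label{sec:theta}

A \emph{representation} of a graph $G$ is a family $X=(X_v)_{v\in V(G)}$ of real
random variables on a finite probability space such that
\[
\EE X_v=1\ \text{ for all } v,\qquad
\EE X_uX_v=0\ \text{ for all distinct non-adjacent } u,v.
\]
It is \emph{nonnegative} if $X_v\ge0$ for all $v$. Every graph has a nonnegative
representation: pick a vertex uniformly at random, give it the value $|V(G)|$, and
give all other vertices the value~$0$. The theta function is
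\[
\vartheta(G)=\min_X\max_v \EE X_v^2,
\]
where $X$ ranges over all representations.

This is Lovász's definition in different notation. He minimises
$\max_v\langle c,e_v\rangle^{-2}$ over unit vectors $c,e_v\in\RR^d$ with
$e_u\perp e_v$ for distinct non-adjacent $u,v$. Identify $\RR^d$ isometrically with
the random variables on $d$ equally likely points so that $c$ becomes the
constant~$1$, and put $X_v=e_v/\langle c,e_v\rangle$. Conversely, given $X$, take
$c=1$ and $e_v=X_v/(\EE X_v^2)^{1/2}$. In both directions
$\EE X_v^2=\langle c,e_v\rangle^{-2}$.

For $p\ge2q$, the \emph{Kneser graph} $K_{p:q}$ has the $q$-subsets of
$\{1,\dots,p\}$ as vertices, with disjoint sets adjacent. We use the following facts
from~\cite{Lov79}, where $N=|V(G)|$.
\begin{enumerate}[(L1)]
\item $\vartheta(E_n)=n$, $\vartheta(C_5)=\sqrt5$ and
$\vartheta(G\boxtimes H)=\vartheta(G)\vartheta(H)$ (Corollary~5, Theorem~7).
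\item Every representation $X$ of $G$ satisfies
$\sum_v 1/\EE X_v^2\le\vartheta(\overline G)$ (Theorem~5).
\item If $G$ is vertex-transitive, then $\vartheta(G)\vartheta(\overline G)=N$
(Theorem~8).
\item If $G$ is regular of degree $d>0$ and its adjacency eigenvalues are at least
$-\tau d$, then $\alpha(G)\le\vartheta(G)\le N\tau/(1+\tau)$ (Lemma~3, Theorem~9).
\item $K_{p:q}$ is regular of degree $d=\binom{p-q}{q}$, and its least eigenvalue is
$-\binom{p-q-1}{q-1}=-d/(p/q-1)$ (proof of Theorem~13).
\end{enumerate}

We also put $\kappa(G)=|V(G)|/\omega(G)$. On vertex-transitive graphs this is the
fractional clique covering number. A set of vertices of $G\boxtimes H$ is a clique
exactly when both of its projections are cliques, so
$\kappa(G\boxtimes H)=\kappa(G)\kappa(H)$.

\section{An explicit continuous family of graph parameters}\label{sec:family}

For $0\le\lambda\le1$, define
\[
f_\lambda(G)=\inf_{X,Y}\ \max_{v\in V(G)}\ (\EE X_v^2)^{1-\lambda}\,(\EE Y_v^2)^{\lambda},
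\]
where $X$ ranges over all representations of $G$ and $Y$ over the nonnegative ones.
We call the quantity being maximised the \emph{cost} of~$v$.

The definition is modelled on Vrana's interpolation~\cite{Vra21}, but we will not
need to know that $f_\lambda$ is a spectral point. Its upper bounds come from the
usual constructions for $\vartheta$ (see~\cite{Lov79,Knu94}), applied to $X$ and $Y$
in parallel.

\begin{lemma}\label{lem:upper}
For all graphs $G,H$:
\begin{enumerate}[\upshape(i)]
\item if $G\hle H$, then $f_\lambda(G)\le f_\lambda(H)$;
\item $f_\lambda(G\boxtimes H)\le f_\lambda(G)f_\lambda(H)$;
\item $f_\lambda(G+H)\le\max(f_\lambda(G),f_\lambda(H))$;
\item $f_\lambda(G\sqcup H)\le f_\lambda(G)+f_\lambda(H)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take pairs $(X,Y)$ for $G$ and $(X',Y')$ for $H$, with maximum costs $c$ and $c'$.
Passing to a product space, we may assume that the two pairs are independent. In each
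case we build a new representation from $X,X'$. The construction preserves
nonnegativity, and we apply it to $Y,Y'$ as well.

(i) If $\phi$ is a cohomomorphism from $G$ to $H$, give $v$ the variable
$X'_{\phi(v)}$. All costs are at most~$c'$.

(ii) Give $(u,v)$ the variable $X_uX'_v$. By independence this is a representation
and costs multiply, so they are at most $cc'$.

(iii) Let every vertex keep its variable. There is no condition between the two
parts, and all costs are at most $\max(c,c')$.

(iv) Let $t=c/(c+c')$, and let $Z\in\{0,1\}$ be an independent random variable with
mean~$t$. Give $u\in V(G)$ the variable $ZX_u/t$, and $v\in V(H)$ the variable
$(1-Z)X'_v/(1-t)$. The means are still $1$, and variables from different parts have
product~$0$. Second moments, and hence costs, are divided by $t$ on $G$ and by $1-t$
on~$H$. So all costs are at most $c+c'$.
\end{proof}

\begin{lemma}\label{lem:vt}
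If $G$ is vertex-transitive, then
$f_\lambda(G)=\vartheta(G)^{1-\lambda}\kappa(G)^\lambda$.
\end{lemma}

\begin{proof}
Let $Q$ be a uniformly random maximum clique. By vertex-transitivity, it contains
each vertex with probability $1/\kappa(G)$. So $Y_v=\kappa(G)\mathbf 1_{v\in Q}$ is a
nonnegative representation with $\EE Y_v^2=\kappa(G)$. Pairing it with an $X$ that
attains $\vartheta(G)$ gives the upper bound.

For the lower bound, take any pair $(X,Y)$ and let $N=|V(G)|$. Since $Y$ is
nonnegative, the set $\{v:Y_v>0\}$ is a clique with probability~$1$. By
Cauchy--Schwarz, $1=(\EE Y_v)^2\le\Pr[Y_v>0]\,\EE Y_v^2$. Together with (L2) and
(L3), this gives
\[
\sum_v\frac1{\EE Y_v^2}\le\sum_v\Pr[Y_v>0]\le\omega(G)=\frac N{\kappa(G)},
\qquad
\sum_v\frac1{\EE X_v^2}\le\frac N{\vartheta(G)}.
\]
By Hölder's inequality, the reciprocals of the $N$ costs sum to at most
$N/(\vartheta(G)^{1-\lambda}\kappa(G)^\lambda)$. Hence some vertex has cost at least
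$\vartheta(G)^{1-\lambda}\kappa(G)^\lambda$.
\end{proof}

With (L1), it follows that $f_\lambda$ is multiplicative on vertex-transitive graphs,
that $f_\lambda(E_n)=n$, and that
\begin{equation}\label{eq:pentagon}
f_\lambda(C_5)=(\sqrt5)^{1-\lambda}(5/2)^\lambda
\quad\text{takes every value in }[\sqrt5,5/2].
\end{equation}
The next lemma is the only place where we deal with large powers.

\begin{lemma}\label{lem:obstruction}
If $A,B$ are vertex-transitive graphs and $A\sqcup B\ale H$, then
$f_\lambda(A)+f_\lambda(B)\le f_\lambda(H)$.
\end{lemma}

\begin{proof}
For $0\le k\le n$, the graph
$E_{\binom nk}\boxtimes A^{\boxtimes k}\boxtimes B^{\boxtimes(n-k)}$ is an induced
subgraph of $(A\sqcup B)^{\boxtimes n}$, so it has a cohomomorphism to
$H^{\boxtimes(n+o(n))}$. Its factors are vertex-transitive, so
Lemma~\ref{lem:upper}(i) and~(ii) give
\[
\binom nk f_\lambda(A)^kf_\lambda(B)^{n-k}\le f_\lambda(H)^{n+o(n)}.
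\]
Summing over $k$, we get
$(f_\lambda(A)+f_\lambda(B))^n\le(n+1)f_\lambda(H)^{n+o(n)}$. Take $n$th roots and
let $n\to\infty$.
\end{proof}

\section{Products of Kneser graphs simulate rational numbers}\label{sec:kneser}

Both $\vartheta$ and $\kappa$ equal $p/q$ on $\overline{K_{p:q}}$. However, these
graphs are not ordered under $\hle$ according to the ratio $p/q$. They were proposed
as coefficients in~\cite[Section~10]{LWZ25}, on the unproved assumption that
\emph{every} spectral point takes the value $p/q$ on them.

We avoid this assumption. A binary word has only finitely many prefixes, so each
coefficient graph has to lie below only finitely many others. This can be arranged by
taking a product.

For a rational number $a=p/q\ge2$ in lowest terms, write $K(a)=K_{p:q}$. For a finite
nonempty set $R\subseteq\QQ_{\ge2}$, let $S(R)$ be the complement of the categorical
product of the graphs $K(a)$, $a\in R$. It is vertex-transitive, because Kneser
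graphs are.

\begin{lemma}\label{lem:kneser}
Let $R,R'\subseteq\QQ_{\ge2}$ be finite and nonempty.
\begin{enumerate}[\upshape(i)]
\item If $R\supseteq R'$, then $S(R)\hle S(R')$.
\item $\vartheta(S(R))=\kappa(S(R))=\min R$. Hence $f_\lambda(S(R))=\min R$ for
all~$\lambda$.
\end{enumerate}
\end{lemma}

The eigenvalue argument for (ii) is a standard one for categorical products; see for
instance~\cite{ADFS04}.

\begin{proof}
(i) The projection of a categorical product onto a nonempty set of its coordinates is
a homomorphism.

(ii) Let $a=\min R$ and $\tau=1/(a-1)\le1$. Let $\Gamma=\overline{S(R)}$ have $N$
vertices and degree~$d$. By (L5), the eigenvalues of each factor of $\Gamma$, divided
by the degree of that factor, lie in $[-\tau,1]$. This interval is closed under
multiplication, and the adjacency matrix of $\Gamma$ is the Kronecker product of those
of its factors. So the eigenvalues of $\Gamma$ are at least $-\tau d$, and (L4) gives
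\[
\alpha(\Gamma)\le\vartheta(\Gamma)\le N\tau/(1+\tau)=N/a.
\]
The vertices whose $K(a)$-coordinate contains the element $1$ form an independent set
of size $N/a$, so equality holds throughout. Thus $\kappa(S(R))=N/\alpha(\Gamma)=a$,
and $\vartheta(S(R))=a$ by (L3). Lemma~\ref{lem:vt} gives the value of $f_\lambda$.
\end{proof}

\section{Proof of Theorem~\ref{th:main}}\label{sec:proof}

We consider finite words over $\{0,1\}$, including the empty word $\emptyset$. Every
word counts as a prefix of itself. Two words are \emph{incomparable} if neither is a
prefix of the other. We first reduce the theorem to a statement about graphs indexed
by words, and then reduce that statement to one about lines.

\subsubsection*{From preorders to binary words}

\begin{lemma}\label{lem:words}
There are graphs $G_w$, one for each word $w$, with the following properties.
\begin{enumerate}[\upshape(1)]
\item If $u$ is a prefix of $w$, then $G_w\hle G_u$.
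\item If $D$ is a finite nonempty set of words, each incomparable with the word $v$,
then $G_v\not\ale\sum_{w\in D}G_w$.
\end{enumerate}
\end{lemma}

Representing an order by finite sets of words is an idea of Hubička and
Nešetřil~\cite{HN10}; compare also~\cite[Section~2]{FHLN17}. The version we need can
be written down directly.

\begin{proof}[Proof of Theorem~\ref{th:main} assuming Lemma~\ref{lem:words}]
We may assume that $P$ is the set of positive integers or an initial segment of it.
The symbol $\le$ keeps its usual meaning on integers. For $j,k\in P$, let $w(j,k)$ be
the word of length $k$ whose $i$th letter is $1$ exactly when $j\preceq i$. Put
\[
D_n=\{\,w(j,k): k\le n,\ j\preceq k\preceq n\,\},
\qquad H_n=\sum_{w\in D_n}G_w .
\]
The set $D_n$ contains $w(n,n)$, and it is finite because its words have length at
most~$n$. It suffices to show that $m\preceq n$ implies $H_m\hle H_n$, and that
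$m\not\preceq n$ implies $H_m\not\ale H_n$.

Suppose $m\preceq n$. Every word in $D_m$ has the form $w(j,k)$ with
$j\preceq k\preceq n$. If $k\le n$, this word lies in $D_n$. If $k>n$, its prefix
$w(j,n)$ lies in $D_n$. By (1) and~\eqref{eq:join}, we get $H_m\hle H_n$.

Suppose $m\not\preceq n$, and let $v=w(m,\max(m,n))$. This word has the prefix
$w(m,m)\in D_m$, so $G_v\hle H_m$. Consider a word $w(j,k)$ with $k\le n$ and
$j\preceq k\preceq n$. Its $k$th letter is~$1$. The $k$th letter of $v$ is $0$, since
otherwise $m\preceq k\preceq n$. So $v$ is incomparable with every word in $D_n$. By
(2) we have $G_v\not\ale H_n$, and therefore $H_m\not\ale H_n$.
\end{proof}

\subsubsection*{From lines to graphs}

\begin{lemma}\label{lem:lines}
There are lines $\ell_w(x)=a_wx+b_w$ with $a_w,b_w\in\QQ_{\ge2}$ and points
$r_w\in[\sqrt5,5/2]$, one of each for every word $w$, with the following properties.
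\begin{enumerate}[\upshape(i)]
\item If $u$ is a prefix of $w$, then $a_w\le a_u$ and $b_w\le b_u$.
\item If $v$ and $w$ are incomparable, then $\ell_w(r_v)<\ell_v(r_v)$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:words} assuming Lemma~\ref{lem:lines}]
Define $G_w=A_w\sqcup B_w$, where
\[
A_w=S(\{a_u: u\text{ is a prefix of }w\})\boxtimes C_5,\qquad
B_w=S(\{b_u: u\text{ is a prefix of }w\}).
\]
Property (1) follows from Lemma~\ref{lem:kneser}(i), since $\boxtimes$ and $\sqcup$
preserve $\hle$.

For (2), use~\eqref{eq:pentagon} to choose $\lambda$ with $f_\lambda(C_5)=r_v$. By
(i), the two sets above have minima $a_w$ and $b_w$. The graphs $A_w$ and $B_w$ are
vertex-transitive, and Lemma~\ref{lem:kneser}(ii) and multiplicativity give
\[
f_\lambda(A_w)+f_\lambda(B_w)=a_wr_v+b_w=\ell_w(r_v)\qquad\text{for every word } w.
\]
If $G_v\ale\sum_{w\in D}G_w$, then Lemma~\ref{lem:obstruction} and
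Lemma~\ref{lem:upper}(iii) and~(iv) give
\[
\ell_v(r_v)\le f_\lambda\Bigl(\sum_{w\in D}G_w\Bigr)\le\max_{w\in D}\ell_w(r_v),
\]
which contradicts (ii).
\end{proof}

\subsubsection*{Lines close to a parabola}

The tangent to the parabola $x^2+9$ at $r$ is the line $2rx+9-r^2$. We take tangents
at points of a thin Cantor set and increase their slopes slightly.

\begin{proof}[Proof of Lemma~\ref{lem:lines}]
Define intervals $I_w=[r_w,t_w]$ with rational endpoints as follows. Let
$I_\emptyset=[9/4,5/2]\subseteq[\sqrt5,5/2]$. If $I_w$ has length $d$, let $I_{w0}$
and $I_{w1}$ be its leftmost and rightmost closed subintervals of length $d^2/20$.
Since $d\le1/4$, the gap between them is longer than $d/2$. Put
\[
a_w=2t_w,\qquad b_w=9-r_w^2 .
\]
These are rational numbers greater than $2$, and (i) holds because the intervals are
nested. Moreover,
\begin{equation}\label{eq:parabola}
\ell_w(x)-(x^2+9)=2(t_w-r_w)x-(x-r_w)^2 .
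\end{equation}
In particular, $\ell_v(r_v)\ge r_v^2+9$ for every word $v$.

Now let $v$ and $w$ be incomparable. Let $u$ be their longest common prefix and $d$
the length of $I_u$. One of the words $u0,u1$, call it $z$, is a prefix of $w$, and
the other is a prefix of~$v$. Hence $|r_v-r_z|>d/2$. By (i), \eqref{eq:parabola} and
$r_v\le5/2$,
\[
\ell_w(r_v)-(r_v^2+9)\ \le\ \ell_z(r_v)-(r_v^2+9)
\ <\ 2\cdot\frac{d^2}{20}\cdot\frac52-\frac{d^2}4\ =\ 0 .
\]
This proves (ii), and with it Theorem~\ref{th:main}.
\end{proof}

\section{Discussion and open problems}\label{sec:dis}

\subsubsection*{Universality with entanglement assistance}

The change of coefficient graphs has a further consequence, if one grants the results
of the preprint~\cite{MD26}. Nothing above depends on it. Let $\le_*$ be the
entanglement-assisted cohomomorphism preorder, which contains $\hle$. For
$0\le\beta\le2$, Mghirbi and Douglas define
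\[
\log\vartheta_\beta(G)=\inf\max_v \mathrm D_\beta(\rho_v\|\sigma).
\]
Here $\mathrm D_\beta$ is the Petz--Rényi divergence, $\sigma$ ranges over invertible
density matrices, and the $\rho_v$ range over density matrices whose supports are
orthogonal for distinct non-adjacent vertices. They prove that $\vartheta_\beta$ is
additive under $\sqcup$, multiplicative under $\boxtimes$ and monotone under~$\le_*$.
They also prove that it lies between $\vartheta$ and the fractional clique covering
number, and that $\vartheta_\beta(C_5)$ takes every value in $[\sqrt5,5/2]$.

By Lemma~\ref{lem:kneser}(ii), it follows that $\vartheta_\beta(S(R))=\min R$. The
bound in Lemma~\ref{lem:upper}(iii) also holds for $\vartheta_\beta$: on the join, use
the states $\rho_u\otimes\sigma'$ and $\sigma\otimes\rho'_v$ against
$\sigma\otimes\sigma'$, which leaves all divergences unchanged. So the proof of
Lemma~\ref{lem:words}(2) works with $\vartheta_\beta$ in place of $f_\lambda$, and the
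same graphs $H_n$ show that the asymptotic version of $\le_*$ is countably universal.

\subsubsection*{Open problems}

Our argument does not answer the following questions from~\cite{LWZ25}.
\begin{itemize}
\item \textbf{Kneser graphs.} Does every spectral point take the value $p/q$ on
$\overline{K_{p:q}}$? Taking products lets us bypass this question.
\item \textbf{Intervals.} Which intervals of $(\mathcal G,\ale)$ are themselves
countably universal?
\item \textbf{Tensors.} Is asymptotic tensor restriction countably universal? Our
proof relies on the join and the categorical product, and would need substitutes for
both.
\end{itemize}

\end{document}
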